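\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\cone}{\mathscr{C}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{{\bf Size-Degree Trade-Offs \\
for Positivstellensatz Proofs \\
Without Duality}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Atserias and Hakoniemi proved that a Positivstellensatz refutation with
$s$ monomials and product-width $w$, of degree-$k$ constraints on $n$
Boolean variables, can be replaced by one of the same product-width and
degree at most $4\sqrt{2(n+1)\log s}+kw+4$. We give a short elementary
proof of this theorem, with $n$ in place of $n+1$. It consists of the
greedy choice of one monomial and an identity with three squares. It
needs no duality theorem, no pseudo-expectations, no cut-off functions,
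and no recursion on restricted systems of constraints.
\end{abstract}

\section{Introduction} \label{sec:introduction}

By the Positivstellensatz \cite{Krivine,Stengle}, a system of real
polynomial equations and inequalities is infeasible exactly when $-1$
can be written as a sum of multiples of the equations and of squares
times products of the inequalities. Such identities are the refutations
of the Positivstellensatz (PS) proof system of Grigoriev and Vorobjov
\cite{GV}. The largest number of inequalities in one product is called
the \emph{product-width}, and product-width one gives the
Sums-of-Squares (SOS) proof system.

Over the Boolean hypercube, Atserias and Hakoniemi \cite{AH} showed that
\emph{monomial size} can be traded for \emph{degree} in these systems:
size $s$ implies degree $O(\sqrt{n\log s}+kw)$, where $n$ is the number
of variables, $k$ is the degree of the constraints, and $w$ is the
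product-width. From this they derived exponential SOS size lower bounds
for Tseitin formulas and random constraint satisfaction problems.
Trade-offs of this shape originate in \cite{CEI}, and were known earlier
for Polynomial Calculus \cite{IPS}, Resolution \cite{BW}, and the
Lov\'asz-Schrijver systems \cite{PS}. Hakoniemi later observed that the
argument of \cite{AH} only needs to count distinct monomials \cite{H21},
and his thesis \cite{H22} also covers Sherali-Adams.

The proof in \cite{AH} is an induction on $n$. It refutes the two systems
obtained by setting a well-chosen variable to $0$ and to $1$, and then
merges the two refutations. Most of the work is in the merging, which
must not increase the larger of the two degrees. A chain of five lemmas
carries it out by passing from proofs to pseudo-expectations and back.
The way back is a zero-gap duality theorem, with attainment, that is
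derived from the theory of pre-ordered vector spaces. Moreover,
restricting a constraint may lower its degree, so all of this is done for
a modified notion of degree defined through cut-off functions.

In this paper we prove the full theorem without merging refutations of
restricted systems. We fix the target degree at the outset, and consider
the cone $\cone$ of polynomials that are provably non-negative from the
original constraints in that degree. Assuming that $-1 \notin \cone$, we
reach a contradiction in two steps. (1) A monomial $u$ with
$-u\notin\cone$ determines a partial assignment: set $x$ to $0$ whenever
$-ux\in\cone$. We grow $u$ greedily until this assignment leaves no large
monomial in the given refutation. (2) We apply the assignment to the
multipliers of the refutation, but not to its constraints. Completing
squares turns the result into a low-degree proof of
$\sum_x\lambda_x x - 1\geq 0$, where $\lambda_x \geq 0$ and $x$ ranges
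over the variables that were set to $0$. Multiplying by $u$ then puts
$-u$ in $\cone$.

Several ingredients have clear precedents. The counting in step (1) is
that of Clegg, Edmonds and Impagliazzo \cite{CEI}, and working with the
partial assignments that a bounded proof cannot rule out is familiar from
Atserias and Dalmau \cite{AD}. The identity in step (2) is an explicit
form of the Cauchy-Schwarz argument by which \cite{AH} show that a
pseudo-expectation that vanishes on a variable vanishes on its multiples.
Multiplying a proof by the square of a variable is also one of their
steps. The closest argument in overall design is Pang's degree-size
relation for resolution over polynomials \cite{Pang}, which builds on a
common-multiplier idea that he credits to Braun. It finds, by a rank
argument over a finite field, a multiplier that has no low-degree
Polynomial Calculus derivation although its products with all error terms
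do. Our contribution is to show that for PS a single greedily chosen
monomial serves as such a multiplier, and that duality is then
unnecessary. We know of no earlier proof of the trade-off for PS or SOS
that avoids it.

\section{Preliminaries} \label{sec:preliminaries}

We use the proof system and the complexity measures of \cite{AH}.
Logarithms are natural, and $[n] = \{1,\ldots,n\}$.

\subsection{Polynomials and restrictions}

Polynomials have real coefficients, and their variables form $n$ pairs of
twins $x_i,\bar{x}_i$. A \emph{variable} is any one of these $2n$, and
$\bar{x}$ is the twin of the variable $x$. A \emph{monomial} is a
possibly empty product of variables; it is \emph{multilinear} if no
variable is repeated. We write $p\equiv q$ if $p-q$ is in the ideal
generated by the Boolean axioms $x^2-x$ and $x+\bar{x}-1$. In particular
$x\bar{x}\equiv 0$, and $u^2\equiv u$ for every monomial $u$.

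A \emph{restriction} is a set $Z$ of variables that contains no pair of
twins. We obtain $p[Z]$ from $p$ by substituting $0$ for $x$ and $1$ for
$\bar{x}$, for all $x\in Z$. This substitution sends each Boolean axiom
to itself or to $0$, so $p\equiv q$ implies $p[Z]\equiv q[Z]$.

\subsection{Positivstellensatz proofs}

Let $Q$ be a system of constraints $q_1\geq 0,\ldots,q_\ell\geq 0$ and
$p_1=0,\ldots,p_m=0$. A \emph{PS expression} over $Q$ of
\emph{product-width} at most $w$ is a sum
\begin{equation} \label{eqn:expression}
\sum_{\substack{J\subseteq[\ell]\\ |J|\leq w}} \sum_i r_{i,J}^2
\prod_{j\in J} q_j \;+\; \sum_{j\in[m]} t_jp_j,
\end{equation}
where the \emph{multipliers} $r_{i,J}$ and $t_j$ are arbitrary
polynomials, and the empty product is $1$. It is a \emph{refutation} of
$Q$ if it is $\equiv -1$. Its \emph{monomial size} is the total number of
terms in the multipliers. It has \emph{degree} at most $d$ if
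$2\deg(r_{i,J})+\sum_{j\in J}\deg(q_j)\leq d$ and
$\deg(t_j)+\deg(p_j)\leq d$ for all non-zero multipliers.

With $Q$ and $w$ understood, let $\cone_d$ be the set of polynomials that
are $\equiv$ to an expression~\eqref{eqn:expression} of degree at most
$d$. Thus $-1\in\cone_d$ says that $Q$ has a refutation of product-width
at most $w$ and degree at most $d$. The set $\cone_d$ contains the
squares of all polynomials of degree at most $d/2$, and it is closed
under $\equiv$ and under linear combinations with non-negative
coefficients. Multiplying \eqref{eqn:expression} by $u^2\equiv u$ shows
that, for every monomial $u$,
\begin{equation} \label{eqn:lift}
p\in\cone_d \quad\text{implies}\quad up\in\cone_{d+2\deg(u)}.
\end{equation}

\section{Size-Degree Trade-Off} \label{sec:trade-off}

The following is the main theorem of \cite{AH}, with $n$ in place of
$n+1$. The case $w=1$ is the trade-off for SOS.

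\begin{theorem} \label{thm:main}
Let $n,k\geq 0$ and $s,w\geq 1$ be integers, and let $Q$ be a system of
constraints of degree at most $k$ on $n$ pairs of twin variables. Suppose
that $Q$ has a PS refutation of product-width at most $w$ and monomial
size at most $s$. Then $Q$ has a PS refutation of product-width at most
$w$ and degree at most $4\sqrt{2n\log s}+kw+4$.
\end{theorem}

Solving for $s$ gives the form that is used to prove lower bounds.

\begin{corollary}
Let $Q$ be as above, with $n \geq 1$, and let $d\geq kw+4$. If all PS
refutations of $Q$ of product-width at most $w$ have degree at least $d$,
then they all have monomial size at least $\exp((d-kw-4)^2/(32n))$.
\end{corollary}

Fix $Q$ and $w$. We prove one lemma for each of the two steps described
in the introduction, and then combine them.

\subsection{Restricting lemma}

\begin{lemma} \label{lem:restricting}
Let $s$, $d$ and $D$ be positive integers with $d^2>2n\log s$ and $D>d$,
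and let $M$ be a set of at most $s$ multilinear monomials. If
$-1\notin\cone_{2D}$, then there are a monomial $u$ of degree at most $d$
and a restriction $Z$ such that:
\begin{itemize} \itemsep=0pt
\item[(i)] $-u\notin\cone_{2D}$, but $-ux\in\cone_{2D}$ for every $x\in Z$;
\item[(ii)] for every $v\in M$, either $v[Z]=0$ or $\deg(v[Z])<d$.
\end{itemize}
\end{lemma}

\begin{proof}
Call a monomial $u$ \emph{unrefuted} if $-u\notin\cone_{2D}$. For such a
$u$, let $Z(u)$ be the set of variables $x$ with $-ux\in\cone_{2D}$. This
is a restriction, because $-ux-u\bar{x}\equiv -u$. Let $W(u)$ be the set
of those $v\in M$ that violate (ii) for $Z=Z(u)$. We need an unrefuted
$u$ of degree at most $d$ with $W(u)=\emptyset$.

Suppose that $u$ is unrefuted, $\deg(u)<d$, and $W(u)\neq\emptyset$. For
each $v\in W(u)$, the monomial $v[Z(u)]$ contains at least $d$ of the
$2n$ variables. Hence some variable $x$ occurs in $v[Z(u)]$ for at least
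a $d/(2n)$ fraction of the $v\in W(u)$. Since $x$ survived the
restriction we have $\bar{x}\notin Z(u)$, which means that $u\bar{x}$ is
unrefuted. Also, $Z(u\bar{x})$ contains $x$ and every $y\in Z(u)$, because
\[
-u\bar{x}x\equiv 0
\qquad\text{and}\qquad
-u\bar{x}y\equiv -uy+(uxy)^2,
\]
where $\deg(uxy)\leq d+1\leq D$. So $W(u\bar{x})$ is a subset of $W(u)$
in which no monomial contains $x$, and
$|W(u\bar{x})|\leq(1-d/(2n))\,|W(u)|$.

Start with $u=1$, which is unrefuted by assumption, and repeat this step
while $W(u)$ is non-empty. If it were still non-empty after $d$ steps, we
would get
\[
1\leq s\,(1-d/(2n))^d\leq s\exp(-d^2/(2n))<1. \qedhere
\]
\end{proof}

\subsection{Unrestricting lemma}

The second lemma is about a single polynomial, and does not involve $Q$.

\begin{lemma} \label{lem:unrestricting}
Let $h$ be a positive integer, let $Z$ be a restriction, and let $P$ be a
polynomial of degree at most $2h$ with $P[Z]\equiv -1$. Then there are
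reals $\lambda_x\geq 0$ and a sum $S$ of squares of polynomials of degree
at most $h$ such that
\[
2P+S\equiv -1+\sum_{x\in Z}\lambda_x x.
\]
\end{lemma}

\begin{proof}
Replace $\bar{x}$ by $1-x$ in $P$, for all $x\in Z$, and expand. The
terms without a variable from $Z$ add up to $P[Z]\equiv -1$. Let $N$ be
the number of other terms. If $N=0$, take $S=1$ and all $\lambda_x=0$.
Otherwise, by scaling the coefficients of these terms, write
\[
P\equiv -1-\frac{1}{N}\sum_{i=1}^N c_iv_i,
\]
where $c_i$ is a real and $v_i$ is a monomial of degree at most $2h$ that
contains a variable $z_i\in Z$. Factor $v_i=a_ib_i$ into monomials of
degree at most $h$, with $z_i$ occurring in $a_i$. Modulo the Boolean
axioms, $a_i$, $b_i$ and $z_i$ are equal to their squares, and
$z_ia_i\equiv a_i$. Therefore
\begin{align*}
(c_ia_i+b_i)^2+(1-b_i)^2+c_i^2(z_i-a_i)^2
&\equiv (c_i^2a_i+2c_iv_i+b_i)+(1-b_i)+c_i^2(z_i-a_i)\\
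&= 1+2c_iv_i+c_i^2z_i.
\end{align*}
Let $S$ be the average of the left-hand side over $i\in[N]$. Then
$2P+S\equiv -1+\frac{1}{N}\sum_{i}c_i^2z_i$.
\end{proof}

\subsection{Proof of the trade-off}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
d=\lfloor\sqrt{2n\log s}\rfloor+1, \qquad
h=d+\lfloor kw/2\rfloor, \qquad
D=d+h.
\]
Then $2D\leq 4d+kw\leq 4\sqrt{2n\log s}+kw+4$, so it is enough to show
that $-1\in\cone_{2D}$. Suppose not.

Let $\Pi$ be the given refutation. Replacing each positive power of a
variable in a multiplier by the variable itself preserves $\Pi\equiv -1$
and does not increase the size. So we may assume that the set $M$ of
monomials in the multipliers consists of at most $s$ multilinear
monomials. Let $u$ and $Z$ be given by Lemma~\ref{lem:restricting}.

Restrict the multipliers of $\Pi$ by $Z$ and leave the constraints as
they are:
\[
P=\sum_{J}\sum_i (r_{i,J}[Z])^2\prod_{j\in J}q_j
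+\sum_{j\in[m]}t_j[Z]\,p_j.
\]
This is a PS expression over $Q$ of product-width at most $w$. By (ii),
its degree is at most $2(d-1)+kw\leq 2h$. Since $P[Z]=\Pi[Z]\equiv -1$,
Lemma~\ref{lem:unrestricting} provides $S$ and $\lambda_x\geq 0$, and
$2P+S\in\cone_{2h}$. Multiplying its conclusion by $u$ and rearranging,
we get
\begin{equation} \label{eqn:final}
-u\equiv u\,(2P+S)+\sum_{x\in Z}\lambda_x\,(-ux).
\end{equation}
The first summand is in $\cone_{2h+2d}=\cone_{2D}$ by \eqref{eqn:lift},
and the others are in $\cone_{2D}$ by (i). Hence $-u\in\cone_{2D}$, which
contradicts (i).
\end{proof}

\section{Concluding Remarks} \label{sec:concluding-remarks}

Equation~\eqref{eqn:final} shows why it does no harm that PS proofs are
static. The proofs of $-ux\geq 0$ may already use the full degree $2D$,
but they are only scaled and added. The one proof that is multiplied by
$u$ comes directly from the given refutation, and has degree at most
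$2h$. Cut-off functions have no role because every expression in the
argument is over the original constraints.

The proof uses $s$ only as a bound on the number of distinct monomials,
so it includes the refinement in \cite{H21}. It also works unchanged over
the rationals, since every non-negative rational is a sum of rational
squares: if the constraints and the given refutation have rational
coefficients, then so does some refutation within the stated degree. We
make no claim about the bit-length of these coefficients.

\end{document}
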